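# The complete Sobolev range of the bilinear maximal operator

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $\alpha\in\mathbb R\setminus\{0,1\}$ and functions on $\mathbb R^n$, let
$$\mathcal M_\alpha(f,g)(x)=\sup_{R>0}\frac1{|B_R|}\int_{B_R}|f(x-\alpha y)g(x-y)|\,dy .$$
The excluded values give $|f|\,Mg$ and $M(fg)$, where $M$ is the centered Hardy–Littlewood operator.

**Known results.**

- Lacey [La] proved that $\mathcal M_\alpha:L^p(\mathbb R)\times L^{p'}(\mathbb R)\to L^1(\mathbb R)$ is bounded for $1<p<\infty$.
- Carneiro and Moreira [CM] proved that $\mathcal M_\alpha:W^{1,p}\times W^{1,q}\to W^{1,r}$ is bounded and continuous when $1<p,q<\infty$ and $1/p+1/q=1/r$, with $r\ge1$ if $n=1$ and $r>1$ if $n\geq2$. Further Sobolev, Besov and Triebel–Lizorkin results are in [LW].
- For the linear operator, the bound $\|\nabla Mf\|_1\lesssim\|\nabla f\|_1$, asked for in [HO], is due to Kurka [Ku] for $n=1$, OpenAI [O] for $n=2$, and Long [Lo] for all $n\ge2$. Long also proves continuity.

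I know of no earlier result giving an integrable gradient for $\mathcal M_\alpha$ when an input lies only in $W^{1,1}$. We settle all finite exponents.

**Theorem 1.** *Let $n\ge1$, $\alpha\ne0,1$ and $1\le p,q,r<\infty$. Then $\mathcal M_\alpha:W^{1,p}(\mathbb R^n)\times W^{1,q}(\mathbb R^n)\to W^{1,r}(\mathbb R^n)$ is bounded if and only if the following all hold:*

1. *$r\le\min(p,q)$ and $\frac1p+\frac1q-\frac1n\le\frac1r\le\frac1p+\frac1q$;*
2. *if $n\ge2$, then $(p,r)\ne(n,q)$ and $(q,r)\ne(n,p)$;*
3. *if $n=p=q=r=1$, then $\alpha=-1$.*

*Whenever the operator is bounded, it is continuous. Moreover, for $f,g\in W^{1,1}(\mathbb R)$,*
$$\|\mathcal M_{-1}(f,g)'\|_1\le C\|f'\|_1\|g'\|_1.\tag{1.1}$$

The cases $p,q>1$ follow routinely from Lacey's theorem and the arguments of [CM]. They include the case $r=1$, $n\ge2$ left open there. The substantial new statements are these:

- $\mathcal M_\alpha:W^{1,p}\times W^{1,1}\to W^{1,1}$ is bounded and continuous in every dimension for $n<p<\infty$.
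- On the line, $W^{1,1}\times W^{1,1}\to W^{1,1}$ holds for $\alpha=-1$ and **fails for every other $\alpha\neq0,1$**.

The endpoint bounds come from a version of the linear endpoint theorem that is stable under perturbation of the averages (Theorem 2).

**Credit.** No result of [O] or [Lo] is assumed, but several devices used below appear first in [O]: refinement of the gradient by tent functions, telescoping cancellation costs, integration by parts over runs of scales, and a two-point estimate on thin shells. Varying an optimal ball is an idea used by Luiro [Lu2], and the final limiting argument follows [Lu1].

## 2. A stability theorem

Let $A_Rh(x)$ be the average of $h$ over $B(x,R)$, with $A_0h=h$. For a dyadic cube $P$, write $\ell$ for its side and $P^*=100nP$. Fix $0<\beta\le1/2$. Constants in §§2–5 depend only on $n$ and $\beta$.

We study
$$F(x,R)=A_Rh(x)+E(x,R)+Q(x,R).$$
Here $h\in C_c^\infty$ is real, and $E\in C^1(\mathbb R^n\times[0,\infty))$ vanishes for large $|x|$ when $R\le4$. We assume there is $0\le G_0\in L^1$ such that, for every dyadic $P$ with $\ell\le2$ and all $\mathbf z,\mathbf z'\in3P\times[\ell/4,2\ell]$,
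$$|\nabla E(\mathbf z)|\le\gamma,\qquad|\nabla E(\mathbf z)-\nabla E(\mathbf z')|\le\gamma\Big(\ell+\frac{|\mathbf z-\mathbf z'|}\ell\Big)^\beta,\qquad\gamma:=\tfrac13\operatorname*{ess\,inf}_{P^*}G_0.\tag{2.1}$$
If $n=1$, we allow
$$Q(x,R)=-\frac1{2R}\int_0^R(f(x+t)-f(x-t))(g(x+t)-g(x-t))\,dt$$
with real $f,g\in C_c^\infty$, and put $d\mu=(|f'|+|g'|)\,dx$. If $n\ge2$, we set $Q=0$ and $\mu=0$.

Fix $R_0=2^{-k_0}\le1$. Let $\omega$ be the supremum of $\mu(J)$ over intervals of length $300R_0$, and put $G_0^*=\sup_{0<\rho\le200n^2}A_\rho G_0$.

**Theorem 2.** *Suppose that for $x$ in a measurable set $\mathcal X$, the function $F(x,\cdot)$ attains its maximum over $[0,\infty)$ at a measurably chosen $R(x)\in(0,R_0]$. Then*
$$\int_{\mathcal X}\big(|\nabla_xF(x,R(x))|-CG_0^*\big)_+\lesssim\mathcal R:=\|\nabla h\|_1+R_0^\beta\|G_0\|_1+\big(\omega+\sqrt{R_0\|G_0\|_\infty}\big)\|\mu\|.$$
*The last term is omitted when $\mu=0$.*

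### Tents and cancellation

If $n=1$, put
$$G_1=2\iint_{0<|y-y'|\le4R_0}\frac{1_{[y,y']}}{|y-y'|}\,d\mu(y)\,d\mu(y'),$$
where $[y,y']$ is the interval with these endpoints. Define $\tilde G_1$ in the same way using the tripled intervals. Both have integral $O(\omega\|\mu\|)$. If $n\ge2$, both are zero. Set
$$G=G_0+G_1,\qquad\tilde G=G_0^*+\tilde G_1,\qquad v=(\nabla h,G)\in L^1(\mathbb R^n;\mathbb R^{n+1}).$$

For a unit vector $\nu$, the function $\operatorname{ex}_\nu(m)=|m|-\nu\cdot m$ is nonnegative and sublinear. Since $\big|m-|m|\nu\big|^2=2|m|\operatorname{ex}_\nu(m)$,
$$\bar e\cdot m\ge\tfrac c2|m|-\tfrac4c\operatorname{ex}_\nu(m)\qquad\text{if }|\bar e|\le2,\ \ \bar e\cdot\nu\ge c>0.\tag{2.2}$$

Let $Z_k=2^{-k}\mathbb Z^n$, $\Lambda(t)=(1-|t|)_+$, and $\eta_{k,z}(x)=\prod_d\Lambda(2^k(x_d-z_d))$. Let $V_k$ consist of the functions $\chi=\sum_{z\in Z_k}\chi(z)\eta_{k,z}$. Then $1\in V_k\subset V_{k+1}$. Put
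$$m_{k,z}=\int\eta_{k,z}v,\qquad\nu_{k,z}=m_{k,z}/|m_{k,z}|,\qquad\Sigma_k=\sum_z|m_{k,z}|,$$
with $\nu_{k,z}=e_{n+1}$ if $m_{k,z}=0$. We have $\|G\|_1\le\Sigma_k\le\|G\|_1+\|\nabla h\|_1$, and
$$\sum_{z\in Z_k}\sum_{w\in Z_{k+j}}\eta_{k,z}(w)\operatorname{ex}_{\nu_{k,z}}(m_{k+j,w})=\Sigma_{k+j}-\Sigma_k.\tag{2.3}$$
Thus the sum of (2.3) over $k$ is at most $j\|\nabla h\|_1$.

Fix an integer $L$ with $2^L\ge1000n$. For $P$ of side $2^{-k}$, call $z\in Z_{k-L}$ *attached* to $P$ if $\operatorname{dist}_\infty(z,P)\le\frac34 2^{L-k}$. In that case $|w-z|_\infty\le\frac78 2^{L-k}$ for $w\in P^*$, and we call $\nu_{k-L,z}$ a *direction* of $P$. Put $\epsilon_0=\beta/(2n+6)$, $\kappa=\epsilon_0/8$, and
$$W(P)=\sum_{w\in Z_k\cap P^*}|m_{k,w}|,$$
$$D(P)=\ell^\beta\int_{P^*}|v|+\sum_{\nu}\sum_{j\ge0}2^{-\kappa j}\sum_{w\in Z_{k+j}\cap P^*}\operatorname{ex}_\nu(m_{k+j,w}),$$
where $\nu$ runs over the directions of $P$. Sums over $P$ always run over $\ell\le R_0$. By (2.3), $\sum_PD(P)\lesssim\mathcal R$.

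### Estimates on one cube

When working on one cube, we translate and dilate so that $P=[0,1]^n$, rescaling $G$ like $\nabla h$. The letter $\ell$ still denotes the original side. Fix a direction $\nu$ of $P$, and let $U=B(0,10n)$.

For dyadic $t\le1$, put $D_t=t^{-2\kappa}D$. Let $h_t,v_t$ be the convolutions of $h,v$ with $t^{-2n}\eta_{0,0}(\cdot/t^2)$. A *$t$-test function* is a function $0\le\chi\lesssim1$, supported in $2U$, with $|\chi(y)-\chi(y')|\lesssim|y-y'|^{1/2}/t$.

**Lemma 3.** *There are measures $\sigma_t$ with $\|\sigma_t\|\lesssim D_t$ such that every $t$-test function satisfies*
$$\operatorname{ex}_\nu\Big(\int\chi v\Big)\lesssim\sigma_t\{\chi>0\},\qquad\Big|\int\chi v\Big|\lesssim W+D_t.\tag{2.4}$$
*Also,*
$$\int_U\operatorname{ex}_\nu(v_t)\lesssim D_t,\qquad\int_U|v_t|\lesssim W+D_t.\tag{2.5}$$
*In the original coordinates, with $T_k(x)=\operatorname{osc}_{0\le R\le2^{1-k}}F(x,R)$,*
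$$\int_P\big(2^kT_k+|\nabla_xF(x,2^{-k})|\big)\,dx\lesssim W(P)+D(P).\tag{2.6}$$

*Proof.* The functions $\sum_{w\in Z_j}(\min_{\operatorname{supp}\eta_{j,w}}\chi)\eta_{j,w}$ increase with $j$ to $\chi$. Taking successive differences, starting at $2^{-J}=t^2$, gives
$$\chi=\sum_{j\ge J}\sum_wc_{j,w}\eta_{j,w},\qquad0\le c_{j,w}\lesssim2^{(J-j)/2}1_{\chi(w)>0}.$$
So the first bound in (2.4) holds with
$$\sigma_t=\sum_{j\ge J}2^{(J-j)/2}\sum_{w\in Z_j\cap2U}\operatorname{ex}_\nu(m_{j,w})\delta_w.$$
Choose $\chi_0\in V_0$ with $1_{2U}\le\chi_0\le1_{P^*}$. Then
$$\sum_w\chi_0(w)|m_{j,w}|\le\nu\cdot\int\chi_0v+2^{\kappa j}D\le W+2^{\kappa j}D.$$
Hence the analogous measure built from $|m_{j,w}|$ has mass $O(W+D_t)$. This proves (2.4). Applying the two measure bounds to translated tents and integrating gives (2.5).

By refinement, $h_t$ is an average of translates of $h_{t/2}$ by vectors in $[-t^2,t^2]^n$. Therefore, for every set $V$,
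$$\int_V|h-h_t|\lesssim\sum_{t'\le t}t'^2\int_{V+[-t^2,t^2]^n}|v_{t'}|.\tag{2.7}$$
Taking $t^2\approx|y|$ gives $\int_P|h(x+y)-h(x)|\,dx\lesssim|y|^{1-\kappa}(W+D)$ for $|y|\le2$. Summing over dyadic radii bounds the contribution of $h$ to $T_k$. The divergence theorem bounds $\nabla A_1h$ in the same way.

Finally, $|\nabla(E+Q)(x,R)|\lesssim A_RG(x)$ for these radii, by (2.1) and formula (5.1) below, and $\int_UG\le W$. This proves (2.6). ∎

Put
$$u_k(x)=\max_{2^{-k-1}\le R\le2^{-k}}F(x,R),\qquad\mathcal X_k=\{x\in\mathcal X:2^{-k-1}<R(x)\le2^{-k}\}.$$
Each $u_k$ is Lipschitz. Wherever it is differentiable, $\nabla u_k(x)=\nabla_xF(x,R)$ for every maximizing $R$.

**Proposition 4.** *There are numbers $D'(P)$ with $\sum_PD'(P)\lesssim\mathcal R$ such that, for $P$ of side $2^{-k}$ and each direction $\nu$ of $P$:*

*(a) if $|e|=1$ and $|\nu-(e,0)|\le1/10$, then $\int_P(\partial_eu_k)_-\lesssim D'(P)$;*

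*(b) if $\nu\cdot e_{n+1}\ge1/100$, then $\int_{P\cap\mathcal X_k}(|\nabla u_k|-C\tilde G)_+\lesssim D'(P)$.*

We prove this in §§4–5.

## 3. Proof of Theorem 2 from Proposition 4

**Step 1: a field that rarely changes.** Start with $a_{k_0-L-1}\equiv e_{n+1}$, and define vector fields $a_i$ with components in $V_i$ as follows. Call $\rho=(i,z)$, $z\in Z_i$, a *reset* if $|a_{i-1}(z)-\nu_{i,z}|>1/100$. Put $a_i(z)=\nu_{i,z}$ at resets, and $a_i(z)=a_{i-1}(z)$ at the other nodes. Then $|a_i|\le1$, and
$$\int(a_i-a_{i-1})\cdot v=\sum_{(i,z)\text{ reset}}|m_{i,z}|\,(1-a_{i-1}(z)\cdot\nu_{i,z})\gtrsim\sum_{(i,z)\text{ reset}}|m_{i,z}|.$$
The left sides sum to at most $\|v\|_1-\|G\|_1$. Hence $\sum_\rho|m_\rho|\lesssim\|\nabla h\|_1$.

Let $o(P)$ be the diameter of the set consisting of the values of $a_{k-L}$ at nodes attached to $P$ and the values of $a_{k-L-1}$ at nodes attached to its parent. We claim that
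$$\sum_Po(P)W(P)\lesssim\|\nabla h\|_1.\tag{3.1}$$

For a reset $\rho=(i,y)$ and $k\ge i$, put
$$\Lambda_d(x)=\Lambda(2^i(x_d-y_d)),\qquad\eta_\rho^k=\prod_d(\Lambda_d-2^{i-k})_+\in V_k.$$
These functions increase in $k$, with $\eta_\rho^i=0$ and $0\le\eta_\rho-\eta_\rho^k\le n2^{i-k}$.

Each reset adds a bounded vector multiple of $\eta_\rho$ to the field. Suppose it contributes to $o(P)$, and let $w\in P^*$. At some node defining $o(P)$, every $\Lambda_d$ is then at least $2^i$ times that node's mesh size. By the $7/8$ bound above,
$$\Lambda_d(w)\ge2^{i+L-k}/8\ge4\cdot2^{i-k}\qquad\text{for all }d.$$
The contribution is therefore at most
$$C2^{i-k}\sum_d\prod_{d'\ne d}\Lambda_{d'}(w)\lesssim(\eta_\rho^k-\eta_\rho^{k-1})(w).$$
This includes the case $i=k-L$, where the right side is comparable to $1$.

For $\chi\in V_k$, write $[\chi]_k=\sum_{w\in Z_k}\chi(w)|m_{k,w}|$. We have bounded the left side of (3.1) by $C\sum_\rho\sum_{k>i}[\eta_\rho^k-\eta_\rho^{k-1}]_k$. Now
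$$[\chi]_{k+1}-[\chi]_k=\sum_w\chi(w)d_{k,w},\qquad d_{k,w}:=[\eta_{k,w}]_{k+1}-|m_{k,w}|\ge0,$$
and $\sum_{k,w}d_{k,w}\le\|\nabla h\|_1$. Telescoping $[\eta_\rho-\eta_\rho^k]_k$ gives
$$\sum_{k>i}[\eta_\rho^k-\eta_\rho^{k-1}]_k\le|m_\rho|+\sum_{k\ge i}\sum_w(\eta_\rho-\eta_\rho^k)(w)\,d_{k,w}.$$
After summing over $\rho$, the coefficient of $d_{k,w}$ is $O(\sum_{i\le k}2^{i-k})=O(1)$. This proves (3.1).

**Step 2: integration by parts.** Let $(\zeta_{i,z})_{z\in Z_i}$ be a nonnegative $O(2^i)$-Lipschitz partition of unity, with $\zeta_{i,z}$ supported in $|x-z|_\infty\le\frac34 2^{-i}$. For a unit vector $e$, choose an $O(1)$-Lipschitz function $0\le\Psi_e\le1$ that equals $1$ within $1/20$ of $(e,0)$ and vanishes beyond distance $1/15$. Put
$$b_k=\sum_z\Psi_e(a_{k-L}(z))\,\zeta_{k-L,z}.$$
Then $b_{k_0-1}=0$, and $|b_k-b_{k-1}|+2^{-k}|\nabla b_k|\lesssim o(P)$ on $P$. Proposition 4(a) applies to every $P$ on which $b_k$ is not identically zero.

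For $A\subset\{k_0,\dots,N\}$, let
$$\Theta_A(x)=\sum_{[i,j]}\Big(\max_{i\le k\le j}u_k(x)-F(x,2^{-i})\Big),$$
summed over the maximal blocks of consecutive integers in $A$. Inserting or deleting $k$ changes $\Theta_A$ by at most $2T_k$. Set $A(y,s)=\{k\le N:b_k(y)>s\}$ and $\Theta(x,y)=\int_0^1\Theta_{A(y,s)}(x)\,ds$. Then
$$|\Theta(x,y)-\Theta(x,y')|\le2\sum_kT_k(x)|b_k(y)-b_k(y')|.$$
Divide the identity $\int[\Theta(x+te,x+te)-\Theta(x,x)]\,dx=0$ by $t$, and let $t\downarrow0$. We get
$$\int\!\!\int_0^1(\partial_e\Theta_A)(x)\big|_{A=A(x,s)}\,ds\,dx\le2\sum_k\int T_k|\nabla b_k|.$$

Almost everywhere, the derivative of a block maximum equals the derivative of each member attaining it. On $\mathcal X_k$, the function $u_k$ attains the maximum in any block containing $k$. The set of $s$ for which a block starts at $k$ has measure $(b_k-b_{k-1})_+$. Therefore
$$\sum_{k=k_0}^N\int_{\mathcal X_k}b_k|\partial_eu_k|\le\sum_{k\ge k_0}\int\Big(2b_k(\partial_eu_k)_-+|b_k-b_{k-1}|\,|\nabla_xF(\cdot,2^{-k})|+2T_k|\nabla b_k|\Big).$$
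The right side is $O(\mathcal R)$ by Proposition 4(a), (2.6) and (3.1). Let $N\to\infty$.

For $x\in\mathcal X_k$, choose $z$ with $\zeta_{k-L,z}(x)\ge2^{-n}$. If $\nu_{k-L,z}\cdot e_{n+1}<1/100$, then $b_k(x)\ge2^{-n}$ for all $e$ in a spherical cap of radius $1/50$. Averaging the last inequality over $e$ bounds the integral of $|\nabla u_k|$ over all such points. Proposition 4(b) covers the other points, since $\|\tilde G_1\|_1\lesssim\mathcal R$. ∎

## 4. Proposition 4 for $n\ge2$

We take $D'=D$ and normalize $P$. We may assume $D>0$, since otherwise $v=0$ on $P^*$. Throughout, $x\in P$, $R\in[1/2,1]$, and scales are dyadic numbers $t\le t_*$, where $t_*$ is a small dyadic constant.

For a finite measure $\pi$ and any $t>0$, define
$$\Pi_t[\pi](x)^2=\iint_{B(x,2)^2}|y-y'|\,1_{\{||y-x|-|y'-x||\le8t\}}\,d\pi\,d\pi.$$
For fixed $y,y'$, the relevant points $x$ lie in a slab of width $O(t/|y-y'|)$. Hence
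$$\int_P\Pi_t[\pi]\lesssim t^{1/2}\|\pi\|.\tag{4.1}$$

**Lemma 5.** *Let $\phi\in C^1$, with $|\nabla\phi|\,dy\le\pi$ on $B(x,R+4t)$, and let $|e|=1$. There is $\theta\in[-1,1]$ such that $(\partial_e+\theta\partial_R)A_{R'}\phi(x')$ oscillates by $O(\Pi_t[\pi](x)+t\|\pi\|)$ on the set $|x'-x|\le t$, $|R'-R|\le3t$.*

*Proof.* We may assume $A_R\phi(x)=0$. Poincaré's inequality and integration along rays give
$$\int_{S^{n-1}}\sup_{1/4\le\rho\le R+4t}|\phi(x+\rho\sigma)|\,d\sigma\lesssim\|\pi\|.$$
Write $\partial B(x',R')=\{x+\rho(\sigma)\sigma\}$. Then $|\rho-R|\le4t$, and $(\partial_e+\theta\partial_R)\rho=e\cdot\sigma+\theta+O(t)$, with derivatives taken in $(x',R')$. In particular $A_{R'}\phi(x')=O(t\|\pi\|)$. Differentiating in polar coordinates about $x$, the derivative in the statement equals
$$\frac{R^{n-1}}{|B_R|}\int_{S^{n-1}}\phi(x+\rho(\sigma)\sigma)(e\cdot\sigma+\theta)\,d\sigma+O(t\|\pi\|).$$
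Let $S=\{y:||y-x|-R|\le4t\}$. Replacing $\rho$ by $R$ changes this expression by at most
$$C\int_S\Big|e\cdot\frac{y-x}{|y-x|}+\theta\Big|\,d\pi(y).$$
Take $\theta=-e\cdot(y'-x)/|y'-x|$ and average over $y'\in S$ with respect to $\pi$. For some $y'$, the last integral is at most $C\min(\pi(S),\Pi_t^2/\pi(S))\le C\Pi_t$. If $\pi(S)=0$, any $\theta$ works. ∎

Write $\Delta_t=(F(x+te,R)-F(x,R))/t$.

**Lemma 6.** *Let $\pi_t$ be measures with $\|\pi_t\|\lesssim t^{-\beta/2}D_t$. There is $\mathcal E\ge0$ with $\int_P\mathcal E\lesssim D$ and the following property. Suppose $R$ maximizes $F(x,\cdot)$ on $[R-2t_0,R+2t_0]$, and $|v_t|\,dy\le\pi_t$ on $B(x,R+5t_0)$ for all $t\le t_0$. Then, for every unit vector $e$,*
$$\partial_eF(x,R)\ge\Delta_{t_0}-\mathcal E(x).$$

*Proof.* Let
$$b(t)=t^{-1}\Big(\max_{|s|\le t}F(x+te,R+s)-F(x,R)\Big).$$
For $\ell\le t\le t_0$, apply Lemma 5 to $h_t$, (2.7) to $h-h_t$, and (2.1) to $E$, noting that $\gamma\lesssim\|\pi_t\|$. We obtain $\theta\in[-1,1]$ and $c\in\mathbb R$ such that
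$$|F(x+\tau e,R+s+\theta\tau)-F(x,R+s)-c\tau|\le t\varepsilon_t\qquad(0\le\tau\le t,\ |s|\le2t),$$
where $\varepsilon_t=C(\Pi_t[\pi_t](x)+t^{\beta/2}D_t)$. Maximality gives $b(t)\le c+\varepsilon_t$. Taking $s=0$ and $\tau=t/2$ gives $b(t/2)\ge c-2\varepsilon_t$. Thus $b(t/2)\ge b(t)-3\varepsilon_t$.

At $t_1=\min(t_0,\ell)$, apply Lemma 5 to $h$ itself, with $\pi=|v|1_{P^*}dy$. Since $\partial_RF(x,R)=0$, the derivative $(\partial_e+\theta\partial_R)F$ differs from $\partial_eF(x,R)$ by at most $\varepsilon'=C(\Pi_\ell[\pi](x)+\ell^\beta\|\pi\|)$ on the set in that lemma. Maximality gives $b(t_1)\le\partial_eF(x,R)+\varepsilon'$.

Since $b(t_0)\ge\Delta_{t_0}$, we can take $\mathcal E=\varepsilon'+3\sum_t\varepsilon_t$. Its integral is $O(D)$ by (4.1). ∎

The function $\chi^t=t^{-1}\int_0^t1_{B(x+\tau e,R)}\,d\tau$ is a $t$-test function, because the endpoints of the chords of a ball parallel to $e$ vary in a $\frac12$-Hölder way. Moreover,
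$$\Big|\Delta_t-|B_R|^{-1}\int\chi^t\partial_eh\Big|\le\gamma.\tag{4.2}$$

**Proof of (b).** Let $t_0$ be the largest scale with $D_{t_0}\ge W$. Then $D_{t_0}\lesssim W+D$. Use Lemma 6 with $\pi_t=|v_t|1_U\,dy$ for $t\le t_0$, and $\pi_t=0$ otherwise. By (2.4) and (4.2), $|\nabla u_k|\lesssim W+D+\mathcal E$ a.e. on $P\cap\mathcal X_k$. By (2.2) with $\bar e=e_{n+1}$,
$$W\lesssim\int_{2P^*}G+D\lesssim\inf_P\tilde G+D.$$
This proves (b).

**Proof of (a).** The point is to obtain a bound that does not involve $W$. Let $\xi$ be the normalized projection of $\nu$ onto $\mathbb R^n$. At scale $t$, put $\delta=t^{\epsilon_0}$ and $K_t=\delta^{-3}D_t$. Fix a smooth $\psi$ with $1_{B(0,1/2)}\le\psi\le1_{B(0,1)}$. For $|y|\le9n$, set
$$\psi_y=\psi((\cdot-y)/\delta),\qquad\Phi_t(y)=\int\psi_y^2\,\partial_\xi h_t=\int\varphi_y\,\partial_\xi h.$$
Here $\varphi_y$ is $\psi_y^2$ convolved with the tent defining $h_t$.

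*Large masses spread along hyperplanes.* By (2.2) and (2.5), $\int\psi_y^2|v_t|\le4(\Phi_t(y)+CD_t)$. For a unit vector $\tau\perp\xi$, we have $|\partial_\tau h_t|^2\le2|v_t|\operatorname{ex}_\nu(v_t)$. Integration by parts and Cauchy–Schwarz give
$$|\partial_\tau\Phi_t|=\Big|\int\partial_\xi(\psi_y^2)\,\partial_\tau h_t\Big|\lesssim\delta^{-1}(\Phi_t+CD_t)^{1/2}D_t^{1/2}.$$
Integrating this inequality shows, for small $t_*$, that $\Phi_t(y)\le2\Phi_t(y')+K_t$ whenever $\xi\cdot y=\xi\cdot y'$. Define
$$\rho_t(y)=\operatorname{dist}\big(\xi\cdot y,\ \{s\in[-9n,9n]:\Phi_t(s\xi)\ge3K_t\}\big)\in[0,\infty].$$
Then $\Phi_t\ge K_t$ where $\rho_t=0$, and $\Phi_t\le7K_t$ where $\rho_t>0$.

Let $O_t=\{y:|y|<8n,\ \rho_t(y)>\delta\}$. For $y\in O_t$ and $t'\le t$, the integral $\int\varphi_y\partial_\xi h_{t'}$ is a weighted average of $\Phi_t$ over $B(y,\delta)$, so it is at most $7K_t$. By (2.2) and (2.5),
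$$\int_{B(y,\delta/4)}|v_{t'}|\lesssim K_t+D_{t'}.$$
Cover $O_t$ by $O(\delta^{-n})$ such balls and sum over $t\ge t'$. This shows that the measures
$$\pi_{t'}=|v_{t'}|\,1_{\bigcup_{t\ge t'}O_t}\,dy$$
satisfy the mass bound in Lemma 6.

*Three kinds of scales.* Let $R$ maximize $F(x,\cdot)$ on $[1/2,1]$. Call $t$:

- *heavy* if $R\ge\rho_t(x)+3\delta$;
- *light* if $R\le\rho_t(x)-3\delta$ and $\operatorname{dist}(R,\{1/2,1\})\ge3\delta$;
- *critical* otherwise.

Put
$$\Omega_t(x)=\sigma_{t/2}\big\{w\in B(x,2):\operatorname{dist}(|w-x|,\{\rho_t(x),\tfrac12,1\})\le4\delta\big\}.$$
The function $\rho_t$ is constant on each hyperplane orthogonal to $\xi$. For fixed $w$, the points $x$ of such a hyperplane satisfying the displayed condition have $(n-1)$-dimensional measure $O(\delta^{1/2})$. This is where $n\ge2$ is used. Hence
$$\sum_t\int_P\Omega_t\lesssim\sum_tt^{\epsilon_0/2}D_t\lesssim D.$$

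We claim that if no scale $t>t_0$ is light, then
$$\Delta_{t_0}\ge-C\Big(D+\sum_t\Omega_t(x)\Big).\tag{4.3}$$
Let $\bar e=(e,-1)$, so that $\bar e\cdot\nu\ge1/2$. By (4.2), $|B_R|\Delta_{t_0}\ge\int\chi^{t_0}\bar e\cdot v$. Put $\phi_{t_0}=\chi^{t_0}$. For $t>t_0$, let $\phi_t$ be the radial $1/t$-Lipschitz cutoff equal to $1$ on $B(x,R-2t)$ and $0$ outside $B(x,R-t)$.

The difference $\phi_{t/2}-\phi_t$ is a $(t/2)$-test function supported within $2t$ of $\partial B(x,R)$. If $t$ is critical, (2.2) and (2.4) therefore give
$$\int(\phi_{t/2}-\phi_t)\,\bar e\cdot v\ge-C\Omega_t(x).$$
If $t$ is heavy, there is $y$ with $\rho_t(y)=0$ and $|y-x|\le R-3\delta$. Then $\varphi_y\le\phi_{t/2}$ and $|\int\varphi_yv|\ge K_t$. Applying (2.2) and (2.4) to $\varphi_y$ and to $\phi_{t/2}-\varphi_y$ gives
$$\int\phi_{t/2}\,\bar e\cdot v\ge K_t/4-CD_t\ge0.$$
Now telescope from the smallest heavy scale above $t_0$. If there is none, start from $\int\phi_{t_*}\bar e\cdot v\ge-CD$. This proves (4.3).

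If no scale is light, let $t_0\to0$ in (4.3). Otherwise, let $t_0$ be the largest light scale. Then $B(x,R+5t_0)\subset O_{t_0}$, so Lemma 6 applies. In both cases
$$(\partial_eF(x,R))_-\lesssim D+\mathcal E(x)+\sum_t\Omega_t(x).$$
Integrating over $P$ proves (a). ∎

## 5. Proposition 4 for $n=1$

Write $I=[x-R,x+R]$, and let $\hat y$ be whichever of $y,y'$ is farther from $x$. Then
$$Q=-\tfrac12\iint(1-|\hat y-x|/R)_+\,f'(y)g'(y')\,dy\,dy'.$$
Consequently, for every affine function $l$,
$$2R\,(l(x)\partial_x+Rl'\partial_R)(A_Rh+Q)=\int_Ilh'-\iint_{I^2}\operatorname{sgn}(\hat y-x)\,l(\hat y)f'(y)g'(y')\,dy\,dy'.\tag{5.1}$$
If $l\ge0$ on $I$ and $R\le2R_0$, the double integral has absolute value at most $\int_IlG_1$.

### Summable quantities

Let $\phi_\pm$ be primitives of $\pm h'-G_1$. For a compact interval $J$, put
$$\operatorname{pk}(\phi,J)=\sup_{y_1<y<y_2\text{ in }J}\operatorname{dist}\big(\phi(y),[\phi(y_1),\phi(y_2)]\big),$$
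$$\mathfrak n(J)=\operatorname{pk}(\phi_+,J)+\operatorname{pk}(\phi_-,J)+\mu(J)^2.$$
Let $\hat P=3P^*$ and $\mu_P=\mu(\hat P)$. Let $G_1^P$ be the part of $G_1$ coming from pairs with $|y-y'|>|P^*|$. Define
$$Y(P)=\sup_{J,J'\subset\hat P}\frac{\operatorname{dist}(J,J')}\ell\min(\mathfrak n(J),\mathfrak n(J')),$$
$$S(P)=\iint_{\hat P^2}\frac{|y-y'|}\ell\,d\mu\,d\mu,\qquad\Gamma(P)=\int_{P^*}(G_0+G_1^P).$$
Note that $\Gamma(P)\lesssim\ell\inf_P\tilde G$. We take
$$D'=D+Y+S+\min(\Gamma,\mu_P^2).$$
A geometric series gives $\sum_PS(P)\lesssim\omega\|\mu\|$. We check the other two new terms.

*The sum of $Y$.* Let $N(s)$ be the largest number of disjoint intervals $J$ with $|J|\le300R_0$ and $\mathfrak n(J)>s$. We first show that $\int_0^\infty N(s)\,ds\lesssim\mathcal R$.

Let $\phi$ be one of $\pm\phi_\pm$. Let $H(y)$ be the measure of the set of levels $\tau$ for which $y$ is the leftmost maximum point of a bounded component of $\{\phi>\tau\}$. The coarea formula gives $\sum_yH(y)\le\|\phi'\|_1$. If $y_1<y<y_2$ and $\phi(y)>\max(\phi(y_1),\phi(y_2))+s$, then $[y_1,y_2]$ contains a point with $H\ge s$. So the peak terms contribute $O(\|h'\|_1+\|G_1\|_1)$ to $\int N$. The term $\mu(J)^2$ contributes at most $\int_0^{3\omega^2}\|\mu\|\sqrt{3/s}\,ds\lesssim\omega\|\mu\|$.

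By the usual greedy argument for intervals, there is a set $Z^s$ of $N(s)$ points meeting every interval $J$ with $|J|\le300R_0$ and $\mathfrak n(J)>s$. Thus
$$Y(P)\le\int_0^\infty\ell^{-1}\operatorname{diam}(Z^s\cap\hat P)\,ds.$$
When we sum over $P$, each gap between consecutive points of $Z^s$ contributes $O(1)$. Hence $\sum_PY(P)\lesssim\int N\lesssim\mathcal R$.

*The sum of $\min(\Gamma,\mu_P^2)$.* The $G_0$ part is at most
$$C\sum_P\sqrt{\ell\|G_0\|_\infty}\,\mu_P\lesssim\mathcal R.$$
For the rest, $\int_{P^*}G_1^P\lesssim\sum_j2^{-j}S(P^{(j)})$, where $P^{(j)}$ is the $j$-th ancestor and only sides up to $R_0$ occur.

Fix $P'$ and $j$, and let $z'$ be a median of $\mu|_{\hat P'}$. Then $\mu_{P'}\int_{\hat P'}|y-z'|\,d\mu\le|P'|S(P')$. Among the $j$-th descendants $P$ of $P'$, only $O(2^{2j/3})$ satisfy $\operatorname{dist}(\hat P,z')\le2^{-j/3}|P'|$. For the others, Chebyshev's inequality gives $\sum\mu_P\lesssim(2^{j/3}S(P'))^{1/2}$. Using $\min(A,B^2)\le\sqrt A\,B$ for these, we obtain
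$$\sum_P\min(2^{-j}S(P'),\mu_P^2)\lesssim2^{-j/3}S(P').$$
Summing over $j$ and $P'$ completes the proof that $\sum_PD'(P)\lesssim\mathcal R$.

### Two tools

Normalize $P$. Enlarge each $J\subset\hat P$ by $Y/\mathfrak n(J)$ on both sides. The enlarged intervals meet pairwise, so some $z\in\hat P$ satisfies
$$\operatorname{dist}(z,J)\,\mathfrak n(J)\le Y\qquad\text{for all }J\subset\hat P.\tag{5.2}$$
Apply this to the part of $\hat P$ lying beyond a median of $\mu|_{\hat P}$, as seen from $z$. With $\varepsilon=D+Y+S+\Gamma$, this gives the first of the following bounds. The other two then follow from the definition of $G$:
$$\mu_P\int_{\hat P}|y-z|\,d\mu\lesssim\varepsilon,\qquad\int_U|y-z|\,G\lesssim\varepsilon,\qquad\int_UG\lesssim\mu_P^2+\Gamma.\tag{5.3}$$

Next, let $a$ be an endpoint of $I$, let $0<\rho\le1/8$, and let $\phi$ be $\phi_+$ or $\phi_-$. The value $\phi(a)$ is within $\operatorname{pk}(\phi,[a-\rho,a+\rho])$ of a convex combination of the averages of $\phi$ on $[a-\rho,a]$ and $[a,a+\rho]$. We may therefore *smooth* $l1_I$ at $a$: replace its jump by the corresponding combination of the linear ramps on these two intervals. This changes its integral against $\phi'$ by at most
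$$|l(a)|\,\mathfrak n([a-\rho,a+\rho]).\tag{5.4}$$

**Proof of (a).** Here $e=\pm1$. Put $\bar e=(e,-1)$. Suppose first that the maximizing radius lies in $(1/2,1)$, so that $\partial_RF=0$. Choose an endpoint $a$ of $I$ with $|a-z|\ge1/2$. Let $l(x)=1$, with $l$ vanishing at the other endpoint. Smoothing at $a$ with $\rho=1/8$ and $\phi'=eh'-G_1$ gives a $1$-test function $\chi$ with $\int\chi\ge R$. By (5.1), (5.2), (5.4), and then (2.2) and (2.4),
$$2Re\,\partial_xF\ge\int_Il\,(eh'-G_1)-3R\gamma\ge\int\chi\,\bar e\cdot v-CY\ge-C(D+Y).$$

For $R\in\{1/2,1\}$, take $l=1$ to get $2Re\,\partial_xF\ge\int_I\bar e\cdot v$. Write $1_I$ as a $1$-test function plus a sum of $t$-test functions supported within $O(t)$ of $\partial I$. By (2.2) and (2.4), the negative part of $\int_I\bar e\cdot v$ has integral $O(D+\sum_ttD_t)=O(D)$ over $x\in P$. This proves (a).

**Proof of (b).** For $x\in P\cap\mathcal X_k$, write $d(x)=\partial_xF(x,R(x))$. At these points $\partial_RF=0$. Let $\chi$ be $O(1)$-Lipschitz and supported in $U$. Applying (2.2) with $\bar e=(0,1)$, and (2.4), to $\chi_\pm$ gives
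$$\Big|\int\chi h'\Big|\lesssim\int|\chi|\,G+D.\tag{5.5}$$
The choice of $l$ used for interior radii in (a) now yields $|d|\lesssim\mu_P^2+\varepsilon$. If $\mu_P^2\le\Gamma$, this proves (b), because $\Gamma\lesssim\inf_P\tilde G$. Otherwise $\varepsilon=D'$, and it suffices to show $\int|d|\lesssim\varepsilon$.

Take $l(y)=y-z$. Smooth at each endpoint $a\ne z$, with $\rho=\min(|a-z|/2,1/8)$. The resulting $\chi$ is $O(1)$-Lipschitz and satisfies $|\chi(y)|\lesssim|y-z|$. By (5.1)–(5.5),
$$|x-z|\,|d(x)|\lesssim\varepsilon.\tag{5.6}$$
This handles the points with $|x-z|\ge1/8$.

For $|x-z|<1/8$, take $l=1$ and smooth both endpoints with $\rho=1/8$. The result differs by $O(|y-z|)$ both from $1_I$ and from the fixed tent $\Lambda(y-z)$. Hence
$$\int_Ih'=\int\Lambda(y-z)h'(y)\,dy+O(\varepsilon).$$
The double integral in (5.1) equals
$$\operatorname{sgn}(z-x)\iint_{\hat P^2}f'(y)g'(y')\,dy\,dy'+O\big(\mu_P\,\mu\{y\in\hat P:|y-z|\ge|x-z|\}\big).$$
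By (5.3), on each side of $z$ we therefore have $2R(x)d(x)=T+\mathrm{err}(x)$, where $T$ is constant and $\int|\mathrm{err}|\lesssim\varepsilon$.

Where $|\mathrm{err}|\ge|T|/2$, we have $|d|\lesssim|\mathrm{err}|$. Elsewhere $|d|\approx|T|$, and (5.6) confines $x$ to a set of measure $O(\varepsilon/|T|)$. Thus $\int|d|\lesssim\varepsilon$. ∎

This completes the proof of Theorem 2.

## 6. Boundedness and continuity in Theorem 1

Write $\mathcal M=\mathcal M_\alpha$. First,
$$\|\mathcal M(f,g)\|_r\lesssim\|f\|_{s_1}\|g\|_{s_2}\qquad\text{if }1<s_1,s_2\le\infty,\ \ \tfrac1r=\tfrac1{s_1}+\tfrac1{s_2}\le1.\tag{6.1}$$
For $r>1$, use Hölder's inequality and the maximal theorem. For $r=1$, polar coordinates give
$$\mathcal M(f,g)(x)\lesssim\int_{S^{n-1}}\sup_R\frac1R\int_0^R|f(x-\alpha t\sigma)g(x-t\sigma)|\,dt\,d\sigma.$$
Apply Lacey's theorem on each line parallel to $\sigma$, and Hölder's inequality in the other variables.

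Assume conditions 1–3. Since $\mathcal M_\alpha(f,g)=\mathcal M_{1/\alpha}(g,f)$, there are three cases:

- **(A)** $p,q>1$;
- **(B)** $q=r=1$ and $p>n$;
- **(C)** $n=p=q=r=1$ and $\alpha=-1$.

In each case, (6.1) and Sobolev embedding show that $\mathcal M$ is bounded into $L^r$. By sublinearity it is also continuous into $L^r$.

For $f,g\ge0$, put
$$F(x,R)=|B_1|^{-1}\int_{B_1}f(x+\alpha Ry)\,g(x+Ry)\,dy,\qquad u=\mathcal M(f,g).$$

**Lemma 7.** *For $0\le f,g\in C_c^\infty$, we have $\|\nabla u\|_r\lesssim\|f\|_{1,p}\|g\|_{1,q}$. If such pairs $(f_i,g_i)$ converge in $W^{1,p}\times W^{1,q}$, then the functions $|\nabla u_i|^r$ are uniformly integrable and tight.*

*Proof.* The function $u$ is Lipschitz. For a.e. $x$, $\nabla u(x)=\nabla_xF(x,R)$ for every maximizing $R\ge0$. Also
$$|\nabla_xF|\le\mathcal M(|\nabla f|,g)+\mathcal M(f,|\nabla g|).\tag{6.2}$$

In case (A), conditions 1–2 give $W^{1,q}\subset L^s$ for $1/s=1/r-1/p$, and likewise with $p,q$ exchanged. By (6.1), the right side of (6.2) is bounded in $L^r$ and converges there along convergent sequences. This proves the lemma in case (A).

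In cases (B) and (C), multiplication is bounded into $W^{1,1}$. This handles the points where $R=0$ is maximizing.

*Large radii.* Let $\tilde f(x)=\sup_{B(x,|\alpha|)}f$. For $R\ge R_0$,
$$\frac1{|B_R|}\int_{B_R}f(x+\alpha y)|\nabla g(x+y)|\,dy\le C_{R_0}\,\mathcal M(\tilde f,A_1|\nabla g|)(x).$$
We have $\|\tilde f\|_{p+1}\lesssim\|f\|_{1,p}$ by local Sobolev embedding, and $\|A_1|\nabla g|\|_{(p+1)'}\lesssim\|\nabla g\|_1$. So this majorant is bounded and continuous into $L^1$. The term containing $\nabla f$ is handled by (6.1) in case (B), and symmetrically in case (C).

*Small radii, case (C).* Here $F=A_R(fg)+Q$ exactly. Normalize $\|f'\|_1=\|g'\|_1=1$ and apply Theorem 2 with $R_0=1$, $E=0$ and $G_0=0$. This bounds the integral of $|u'|$ over the points with a maximizing radius in $(0,1]$. Dilation removes the restriction on the radius, which proves (1.1) for these $f,g$.

*Small radii, case (B).* Put $h=fg$, $Q=0$, $\mu=0$, and
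$$E(x,R)=|B_1|^{-1}\int_{B_1}[f(x+\alpha Ry)-f(x+Ry)]\,g(x+Ry)\,dy.$$
We verify (2.1). Choose $n<b<p$ and $\beta=\frac12(\frac1n-\frac1b)$. With averages over a sufficiently large fixed dilate of $P$, set
$$N_f=(\operatorname{avg}|\nabla f|^b)^{1/b},\qquad N_g=\operatorname{avg}\,(g+\ell^{1-\beta}|\nabla g|).$$
By Morrey's inequality, the terms of $\nabla E$ in which $g$ is differentiated are $O(\ell^\beta N_fN_g)$.

Each remaining term has the form $\ell^{-n}\int\partial_jf(w)\,k_{\mathbf z}(w)\,dw$, where $\mathbf z=(x,R)$ and
$$k_{\mathbf z}(w)=(\ell/R)^n\,l(y)\,1_{|y|<1}\,g\Big(x+\frac{w-x}{\alpha'}\Big),\qquad y=\frac{w-x}{\alpha'R}.$$
Here $\alpha'\in\{1,\alpha\}$ and $l$ is a fixed affine function. Put $\tau=|\mathbf z-\mathbf z'|/\ell$, and take norms with respect to $\ell^{-n}dw$. Then
$$\|k_{\mathbf z}\|_{n/(n-1)}\lesssim N_g,\qquad\|k_{\mathbf z}-k_{\mathbf z'}\|_1\lesssim\tau^{1/n}N_g.$$
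The first bound is Sobolev's inequality. The second uses the $L^1$ translation estimate for $g$, and Hölder's inequality on the symmetric difference of the two balls. Interpolation gives $\|k_{\mathbf z}-k_{\mathbf z'}\|_{b'}\lesssim\tau^\beta N_g$. Hence (2.1) holds with
$$G_0=C\,(M|\nabla f|^b)^{1/b}\Big(\sup_{\rho\le C}A_\rho g+|\nabla g|*\big(|y|^{1-\beta-n}1_{|y|\le C}\big)\Big).$$
The convolution kernel is in $L^{b'}$. With $1/s=1/p+1/b'<1$, every unit cube $P$ therefore satisfies
$$\|G_0^*\|_{L^s(P)}\lesssim\|f\|_{1,p}\|g\|_{W^{1,1}(CP)}.\tag{6.3}$$
Summing over unit cubes bounds $\|G_0^*\|_1$, and hence $\|G_0\|_1$. Theorem 2 with $R_0=1$ now gives the norm bound.

*Uniform integrability.* Fix $\epsilon>0$. Choose $\varphi\in C_c^\infty$ with $\|\nabla(f_ig_i-\varphi)\|_1<\epsilon$ for large $i$. Apply Theorem 2 with $h=f_ig_i-\varphi$, adding $A_R\varphi$ to $E$. This adds a fixed bounded, compactly supported function to $G_0$.

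The functions $G_0^*$ are uniformly integrable and tight, by (6.3) in case (B) and trivially in case (C). In case (C), $\omega\to0$ as $R_0\to0$, uniformly in $i$. So in both cases we can choose $R_0$ with $\mathcal R<2\epsilon$ for all large $i$. Together with the large-radius bounds, this dominates $|\nabla u_i|$ by a uniformly integrable, tight family plus a function of integral $O(\epsilon)$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

**Passage to the limit.** Let $f,g\ge0$ be Sobolev functions, and take any approximating sequence as in Lemma 7. Then $u_i\to u$ in $L^r$. The gradients are weakly precompact in $L^r$, by the Dunford–Pettis theorem if $r=1$. Thus $u\in W^{1,r}$, with the required bound. The same argument gives (1.1).

Extend $F$ and $\nabla_xF$ by $0$ at $R=\infty$. We have
$$\sup_{0\le R\le\infty}\big(|F_i-F|+|\nabla_xF_i-\nabla_xF|\big)\to0\quad\text{in measure}.$$
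This follows from (6.1), except when a gradient lies only in $L^1$. There we use $\mathcal M(f,|\nabla g|)\le\|f\|_\infty M|\nabla g|$, or its symmetric version, and the weak $(1,1)$ inequality. Pass to a subsequence converging a.e. Then $F(x,\cdot)$ and $\nabla_xF(x,\cdot)$ are continuous on $[0,\infty]$ for a.e. $x$.

For a.e. $x$, $\nabla u(x)=\nabla_xF(x,R)$ at every maximizing $R$. Indeed, for $0<R<\infty$, the $C^1$ function $F(\cdot,R)$ touches $u$ from below at $x$, and $u$ is approximately differentiable a.e. For $R=0$ or $\infty$, use the a.e. equality of gradients on $\{u=fg\}$ or $\{u=0\}$.

Every limit point of maximizing radii for $F_i(x,\cdot)$ maximizes $F(x,\cdot)$. Hence $\nabla u_i\to\nabla u$ a.e., and Vitali's theorem gives convergence in $L^r$. Every subsequence has such a further subsequence, so $u_i\to u$ in $W^{1,r}$.

Finally, $f\mapsto|f|$ is continuous on $W^{1,p}$ and $W^{1,q}$. A diagonal argument now gives continuity of $\mathcal M$ along arbitrary convergent sequences. ∎

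## 7. Necessity

### Conditions 1 and 2

Assume $\mathcal M$ is bounded. Fix a smooth $\psi$ with $1_{B_1}\le\psi\le1_{B_2}$, and let $g=\psi(\lambda\,\cdot)$. Since $\mathcal M(g,g)\ge g^2$, letting $\lambda\to0$ gives $1/r\le1/p+1/q$.

Now let $\lambda\ge1$ and $1_{B_{1/\lambda}}\le f\le1$. Then $\mathcal M(f,g)$ equals $1$ on $B_{1/\lambda}$ and is at most $1/2$ outside $B_{2/\lambda}$. Poincaré's inequality gives $\|\nabla\mathcal M(f,g)\|_r\gtrsim\lambda^{1-n/r}$, so
$$\lambda^{n/q-n/r}\lesssim\|f\|_{1,p}.$$
Let $\lambda\to\infty$. The choice $f=\psi$ gives $r\le q$, and $f=g$ gives $1/r\ge1/p+1/q-1/n$. If $p=n\ge2$, logarithmic cutoffs make $\|f\|_{1,p}\to0$, so $r\ne q$. The remaining conditions follow by symmetry.

### Condition 3

Let $n=1$ and $\alpha\ne-1$. By symmetry we may assume $a=|\alpha|>1$. Linearizing the bilinear average at $f=1+\epsilon H$, $g=1+\epsilon(w-H)$ gives
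$$\mathcal L(x,R)=A_{aR}H(x)-A_RH(x)+A_Rw(x).$$
A unit upward jump of $H$ at $y$ contributes $K((y-x)/R)$ to $\mathcal L$, where $K$ is odd and
$$K(t)=\tfrac12\big(\min(t,1)-\min(t/a,1)\big)\qquad(t\ge0).$$
With $c=K(1)=\frac12(1-1/a)$, we have $0\le K(t)\le ct$ for $t\ge0$, and $K(t)=0$ for $t\ge a$.

For step functions $H,w$, call an upward jump $z$ of $H$ *live* if $w$ is constant near $z$ and $\mathcal L(z,R)\le w(z)$ for all $R>0$. We show that a live jump can be split into mostly live jumps while adding very little variation to $w$.

**Step 1: a cluster.** Fix $\lambda\ge a+1$ such that $\vartheta=1-1/\lambda$ satisfies $a\vartheta>1$. There is $c'>0$ with $K(t)\ge c't$ on $[0,1/\vartheta]$. Given an integer $b\ge4$, choose an integer $i_0$ with
$$c'\vartheta(i_0-1)-a\ge a\lambda^b.$$
Put $N=bi_0$, $x_j=\lambda^j$, and
$$H_*=\sum_{j=1}^N1_{[x_j,\infty)},\qquad w_*=2a\sum_{1\le j\le N,\ b\mid j}1_{[0,x_j]}.$$

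We claim that $x_i$ is live if $i\ge i_0$ and $b\nmid i$. Consider the contributions to $\mathcal L(x_i,R)-w_*(x_i)$. Jumps to the left of $x_i$, and plateaus of $w_*$ containing $x_i$, always contribute at most $0$. If $R\le\vartheta x_i$, nothing else contributes.

Suppose $R>\vartheta x_i$. The left jumps and the shorter plateaus together contribute at most
$$\big(a-c'\vartheta(i-1)\big)\,x_i/R\le-a\lambda^bx_i/R.$$
The right jumps contribute at most $2ca\le a$, because their distances from $x_i$ at least double. If $R\le\lambda^bx_i$, the displayed term cancels this. If $R>\lambda^bx_i$, the shortest plateau containing $x_i$ contributes at most $-a$. This proves the claim.

Thus at least a fraction $1-2/b$ of the jumps are live, and $\operatorname{Var}w_*\le4aN/b$.

**Step 2: iteration.** Start with $H=1_{[0,1]}$ and $w=0$. The jump at $0$ is live. In each round, replace every live jump of the current generation, at $z$ and of size $m$, by $\frac mNH_*((\cdot-z)/\delta)$, and add $\frac mNw_*((\cdot-z)/\delta)$ to $w$. The *children* of $z$ are the points $z+\delta x_i$ with $i\ge i_0$ and $b\nmid i$.

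For small $\delta$, the children are live. For radii below a fixed small threshold, this is Step 1. For larger radii, the new $\mathcal L$ at a child is at most the old $w(z)$ plus $O(\delta)$, whereas $w$ has increased there by at least $2am/N$.

Perform $b$ rounds. Then $\operatorname{Var}H=2$ and $\operatorname{Var}w\le4a$. Each generation has total jump size at least $(1-2/b)^b\ge1/16$.

When a child $z$ of size $m$ is created, mark a point $y_z<z$ so close to it that $\mathcal L(y_z,R_z)=w(y_z)+cm$, where $R_z=z-y_z$. Choose all later values of $\delta$ small enough to preserve
$$\mathcal L(y_z,R_z)\ge w(y_z)+cm/2.$$
If $z$ is not a leftmost child, let $s_z$ be the rightmost final-generation descendant of its preceding sibling. In the final generation, this is the sibling itself. The points $s_z$ are live, and the intervals $[s_z,y_z]$ are disjoint. These children carry at least half of each generation, so
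$$\sum_z\Big(\mathcal L(y_z,R_z)-\sup_R\mathcal L(s_z,R)\Big)\ge\frac{cb}{64}-4a.\tag{7.1}$$

Now convolve $H$ and $w$ with a narrow even mollifier. For radii below a fixed threshold, $\mathcal L(s_z,R)=w(s_z)$ still holds, because $K$ is odd. For larger radii, $\mathcal L$ changes uniformly little. So we may take $H,w\in C_c^\infty$, losing at most $1$ in (7.1).

**Step 3: the bilinear operator.** Let $H^\nu,w^\nu$ be sums of $\nu$ translates of $H,w$. Space them so widely that, near each copy, the other copies change $\mathcal L$ by at most $1/\nu$ for every $R$. Dilate so that all supports, and all intervals $[y_z-aR_z,y_z+aR_z]$, lie in $[-1,1]$. Put
$$f=\psi+H^\nu/\nu,\qquad g=\psi+(w^\nu-H^\nu)/\nu.$$
These functions are nonnegative, and their $W^{1,1}$ norms are bounded independently of $b$ and $\nu$.

Their bilinear average is at most $1+\mathcal L/\nu+O(\nu^{-2})$, where $\mathcal L$ is now formed from $H^\nu,w^\nu$. Equality holds at the marked pairs $(y_z,R_z)$. Summing (7.1) over the copies gives
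$$\|\mathcal M_\alpha(f,g)'\|_1\ge\frac{cb}{64}-4a-1-O_b(1/\nu).$$
Let $\nu\to\infty$ and then $b\to\infty$. Thus $\mathcal M_\alpha$ is unbounded from $W^{1,1}\times W^{1,1}$ to $W^{1,1}$. This completes the proof of Theorem 1. ∎
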